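\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{dp}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Mod}{\mathrm{mod}}
\newcommand{\NoSub}{\mathrm{NoSub}}
\newcommand{\NoQuot}{\mathrm{NoQuot}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
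\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{When is every real brick a shard module?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dana, Speyer and Thomas matched the shards of a symmetrizable root system with those real bricks of the preprojective algebra whose stability domain has codimension one. They also found a real brick, in rank six, which violates the codimension hypothesis.
We determine exactly when the hypothesis can be removed. For a connected Cartan matrix, this is possible if and only if the matrix has finite type, affine type, or rank at most three.
In every other case there are real bricks which are semistable for no nonzero weight. The number of such bricks with a given dimension vector can be exponential in the depth of that root, whereas the number of shards is polynomial.
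These bricks are built from large families of pairwise orthogonal real bricks, and we show that an infinite such family exists exactly when the hypothesis cannot be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the preprojective algebras for which stability domains give a bijection between real bricks and shards. We first recall the known form of this bijection and the work surrounding it, and then state our results.

\subsection{Real bricks and shards}
Let $A$ be an $n\times n$ symmetrizable crystallographic Cartan matrix, with real roots $\Phi\subset V$ and preprojective algebra $\Lambda$. We use the conventions of~\cite{DST}, which are reviewed in Sections~\ref{sec:roots} and~\ref{sec:reps}. All modules are finite dimensional. A \newword{brick} is a module whose endomorphism ring is a division ring, and a brick is \newword{real} if its dimension vector lies in $\Phi$. The \newword{stability domain} of a module $M$ is the cone
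\[ \Stab(M)=\{\theta\in V^*:\langle\theta,\dim M\rangle=0,\ \langle\theta,\dim N\rangle\ge0\text{ for all }N\subseteq M\}. \]
A real brick $B$ is a \newword{shard module} if $\Stab(B)$ has dimension $n-1$.

For a positive root $\beta$, cut the hyperplane $\beta^\perp$ along $R^\perp$ for every rank two subsystem $R$ which contains $\beta$ as a non-fundamental root. The resulting closed cones are Reading's \newword{shards}~\cite{Reading}. The main theorem of Dana, Speyer and Thomas is the following.

\begin{theorem}[{\cite[Theorem 5.7]{DST}}]\label{DSTMain}
The map $B\mapsto\Stab(B)$ is a bijection from isomorphism classes of shard modules to shards.
\end{theorem}

Being a real brick is an algebraic condition: it says that $B$ is a brick with no self-extensions. The condition on $\dim\Stab(B)$ is a different matter, since it assumes part of the conclusion. One would like to know when it can be dropped.

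\subsection{Earlier work}
In Dynkin type the condition can be dropped, by Thomas~\cite{Thomas} in the simply laced case and Mizuno~\cite{Mizuno} in general. It cannot always be dropped: \cite[Section 7.2]{DST} exhibits a real brick, found by computer, for one Cartan matrix of rank six, whose stability domain has dimension two.

In symmetric affine type, Baumann, Kamnitzer and Tingley~\cite{BKT} attach torsion pairs to biconvex sets of roots, and Shimpi~\cite{Shimpi} classifies torsion pairs and bricks using Kleinian singularities. The symmetric affine case of Theorem~\ref{Good} below is close to those results, although we do not use them. On the combinatorial side, Barkley and Speyer~\cite{BS1} classified the biclosed sets of roots in affine type. Recently, Barkley, Defant, Hersh, McCammond, McConville and Speyer~\cite{BDH} proved that biclosed sets in rank three are weakly separable. We use both of these theorems.

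\subsection{Results}
We call $A$ \newword{connected} if its Dynkin diagram is connected; it is then of finite, affine or indefinite type. Two modules are \newword{orthogonal} if there is no nonzero map between them in either direction. A \newword{real semibrick} is a set of pairwise orthogonal real bricks. The \newword{depth} $\dep(\beta)$ of a positive root is the least number of simple reflections needed to reach $\beta$ from a simple root.

Our main theorem is a classification.

\begin{theorem}\label{Main}
Let $A$ be connected, of rank $n\ge2$. The following are equivalent:
\begin{enumerate}
\item $A$ has finite type, or affine type, or rank at most three.
\item Every real brick is a shard module.
\item Non-isomorphic real bricks have different stability domains.
\item Every real brick has a nonzero stability domain.
\item The number of bricks of dimension $\beta$, for $\beta\in\Phi^+$, is bounded by a polynomial in $\dep(\beta)$.
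\item Every real semibrick is finite.
\end{enumerate}
\end{theorem}

A brick is supported on one component of the Dynkin diagram. So, for arbitrary $A$, condition~(2) holds if and only if every component satisfies~(1). Theorem~\ref{Main} has two halves. The first removes the extra hypothesis from Theorem~\ref{DSTMain}.

\begin{theorem}\label{Good}
Let $A$ be connected, and of finite type, affine type, or rank at most three. Then $B\mapsto\Stab(B)$ is a bijection from isomorphism classes of real bricks to shards.
\end{theorem}

The second half, which contains our main construction, says that the bijection fails badly in all remaining cases.

\begin{theorem}\label{Bad}
Let $A$ be connected and of indefinite type, with $n\ge4$. There is a constant $c>0$ such that, for all sufficiently large $r$, some positive root of depth at most $r$ is the dimension vector of at least $2^{cr}$ non-isomorphic bricks $B$ with $\Stab(B)=\{0\}$. Moreover, $\Lambda$ has an infinite real semibrick.
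\end{theorem}

The bound is optimal up to the value of $c$, because a root of depth $r$ is the dimension vector of at most $2^r$ bricks. Its hyperplane has at most $(r+1)^{n-1}$ shards. We also obtain a restriction valid in all types.

\begin{prop}\label{Gap}
For any $A$, a real brick which is not a shard module has a stability domain of dimension at most $n-3$.
\end{prop}

Section~\ref{sec:example} gives a rank four example where equality holds.

The idea behind Theorem~\ref{Bad} is as follows. Starting from $m+1$ orthogonal real bricks, we add them one at a time by universal extension, each either at the top or at the bottom. This gives $2^m$ real bricks of the same dimension, and each choice imposes one inequality on the stability domain. If the dimension vectors satisfy enough linear relations, the inequalities can be made to force $\theta=0$. Most of the work, in Section~\ref{sec:semibricks}, goes into producing large real semibricks which span $V$ several times over. For Theorem~\ref{Good}, we show in Section~\ref{sec:torsion} that the inequalities defining $\Stab(B)$ come from a biclosed set, and then apply~\cite{BS1} and~\cite{BDH}. The proofs are completed in Section~\ref{sec:proofs}.

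\section{Background on root systems and biclosed sets}\label{sec:roots}

\subsection{Roots and depth}
Fix positive integers $d_i$ with $d_iA_{ij}=d_jA_{ji}$. The space $V$ has a basis of simple roots $\alpha_i$ and a symmetric form $(\alpha_i,\alpha_j)=d_iA_{ij}$. By a root we always mean a real root. For a root $\beta$, put $d_\beta=(\beta,\beta)/2$ and $\beta^\vee=\beta/d_\beta$, and let $t_\beta(x)=x-(\beta^\vee,x)\beta$. The reflections $s_i=t_{\alpha_i}$ generate the Coxeter group $W$. For a set $J$ of vertices, $V_J$ is the span of the corresponding simple roots and $\Phi_J=\Phi\cap V_J$.

We have $\dep(\beta)=(\ell(t_\beta)-1)/2$. Hence
\begin{equation}\label{eq:depth}
\dep(w\beta)\le\ell(w)+\dep(\beta)\qquad\text{whenever }\beta,\ w\beta\in\Phi^+.
\end{equation}
The hyperplane $\beta^\perp$ is cut by at most $\dep(\beta)$ rank two subsystems \cite[Section 2.3]{DST}, so it has at most $(\dep(\beta)+1)^{n-1}$ shards.

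\subsection{Biclosed sets}
Call a set of roots \newword{pointed} if no nontrivial nonnegative linear combination of its elements is zero. For $D\subseteq\Phi^+$, put
\[ \hD=(\Phi^+\setminus D)\cup(-D). \]
The set $D$ is \newword{biclosed} if every subset of $\hD$ with at most three elements is pointed. It is \newword{weakly separable} if $\hD$ is pointed. We need the following known results.

\begin{theorem}\label{Biclosed}
Let $A$ be connected and let $D$ be biclosed.
\begin{enumerate}
\item If $A$ has finite type or rank three, then $\hD$ is pointed.
\item Let $A$ be affine, with null root $\delta$. Then there is $\theta\in\delta^\perp$, nonnegative on $\hD$, such that $\hD\cap\Psi$ is pointed for every irreducible component $\Psi$ of the root system $\{\gamma\in\Phi:\langle\theta,\gamma\rangle=0\}$.
\end{enumerate}
\end{theorem}

In finite type, part~(1) is the classical fact that biclosed sets are inversion sets. In rank three it is \cite[Theorem 1.1]{BDH}. Part~(2) is contained in the classification \cite[Theorem 1.1]{BS1}, which gives $\hD\cap\Psi=\pm w(\Psi\cap\Phi^+)$ for some $w$ in the reflection group of $\Psi$.

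\begin{remark}
These references each work with one particular root system for $W$, but that is enough. Twisted affine root systems differ from untwisted ones by rescaling roots \cite[Section 2.3]{BS2}. In rank three, after rescaling roots to unit length, we can move the entries of the Gram matrix which are less than $-1$ continuously to the value $-1$ used in~\cite{BDH}. Whether three roots are linearly dependent depends only on the corresponding reflections in $W$ \cite[Section 2.3]{DST}. So the signs of all $3\times3$ determinants of roots stay constant, and these signs determine the pointed sets. This independence is a result of Dyer and Wang~\cite{DW}.
\end{remark}

\section{Background from representation theory}\label{sec:reps}

Let $L$ be the least common multiple of the $d_i$, let $\kappa(L)/\kappa$ be a cyclic Galois extension of degree $L$, and let $\kappa(d)$ be its subextension of degree $d$. The algebra $\Lambda$ is the one defined in \cite[Section 4.2]{DST}; when all $d_i=1$, it is the usual preprojective algebra over an arbitrary field $\kappa$. Its presentation is needed only in Appendix~\ref{appendix}. A module $M$ has a $\kappa(d_i)$-vector space $M_i$ at each vertex, and $\dim M=\sum(\dim_{\kappa(d_i)}M_i)\alpha_i$. We write $x$, $y$, $z$ for the dimension vectors of modules named $X$, $Y$, $Z$.

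Let $S_i$ be the simple module of dimension $\alpha_i$. The subcategories $\NoQuot_i$ and $\NoSub_i$ are defined by $\Hom(-,S_i)=0$ and $\Hom(S_i,-)=0$ respectively. A brick other than $S_i$ lies in at least one of them. We collect the facts we need from \cite[Sections 4 and 5]{DST}. In the symmetric case, the first is due to Crawley-Boevey and the third to Baumann and Kamnitzer~\cite{BK}.

\begin{theorem}[\cite{DST}]\label{Facts}
\leavevmode
\begin{enumerate}
\item For all modules $X$ and $Y$,
\begin{equation}\label{eq:CB}
\dim_\kappa\Hom(X,Y)-\dim_\kappa\Ext^1(X,Y)+\dim_\kappa\Hom(Y,X)=(x,y).
\end{equation}
\item A real brick $X$ has $\End(X)\cong\kappa(d_x)$ and $\Ext^1(X,X)=0$.
\item There is an equivalence $\Sigma_i^+:\NoQuot_i\to\NoSub_i$, with inverse $\Sigma_i^-$, which acts on dimension vectors by $s_i$. There is a natural map $M\to\Sigma_i^+M$ which is an isomorphism at every vertex other than $i$.
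\item Let $B$ be a brick of dimension $\beta\in\Phi^+\setminus\{\alpha_i\}$, with $(\alpha_i,\beta)>0$. Then $B\cong\Sigma_i^\pm B'$ for a brick $B'$ of dimension $s_i\beta$ and a choice of sign, and
\[ \Stab(B)=s_i\Stab(B')\cap\{\theta:\mp\langle\theta,\alpha_i\rangle\ge0\}. \]
\end{enumerate}
\end{theorem}

Part~(4) gives the upper bound $2^{\dep(\beta)}$ for the number of bricks of dimension $\beta$.

\section{Real semibricks}\label{sec:semibricks}

Let $\cS$ be a real semibrick, and let $\Filt(\cS)$ be the category of modules filtered by members of $\cS$. By a theorem of Ringel~\cite{Ringel76}, it is closed under kernels, cokernels and extensions, and its simple objects are the members of $\cS$.

For distinct $X,Y\in\cS$, equation~\eqref{eq:CB} gives $(x,y)\le0$. We join $X$ and $Y$ by an edge if $(x,y)<0$, and we call $\cS$ \newword{connected} if the resulting graph is connected. The edge is \newword{infinite} if $(x^\vee,y)(y^\vee,x)\ge4$. We say that $\cS$ is \newword{independent}, or that it \newword{spans} a subspace, if its dimension vectors have that property.

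Any three members of $\cS$ are independent. Otherwise one of the three positive vectors, say $x$, would be a nonnegative combination of the other two, and then $(x,x)\le0$.

\subsection{Universal extensions}
We use the universal extensions of~\cite{Ringel80}. Let $X$ and $Y$ be orthogonal real bricks. By~\eqref{eq:CB}, both $\Ext^1(X,Y)$ and $\Ext^1(Y,X)$ have dimension $e=-(x^\vee,y)$ over the field $\End(X)$. Choosing bases gives exact sequences
\[ 0\to Y\to\Sigma_X^+Y\to X^e\to0\qquad\text{and}\qquad 0\to X^e\to\Sigma_X^-Y\to Y\to0. \]
The long exact sequences show that $\Hom(X,\Sigma_X^+Y)=0$ and $\Hom(\Sigma_X^-Y,X)=0$. For $X=S_i$ these modules are $\Sigma_i^\pm Y$.

An endomorphism of $\Sigma_X^+Y$ preserves $Y$. If it vanishes on $Y$, then it factors through $X^e$ and so is zero. Thus $\End(\Sigma_X^+Y)$ is a subalgebra of $\End(Y)$, and dually for $\Sigma_X^-Y$. We conclude that $\Sigma_X^\pm Y$ are real bricks of dimension $t_xy$.

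Now let $X_0,\dots,X_m$ be a real semibrick in which each $X_k$ with $k\ge1$ is joined to an earlier member. Put $t_k=t_{x_k}$ and $\eta_k=t_1\cdots t_{k-1}x_k$. For $\eps\in\{\pm\}^m$, define
\[ B_\eps=\Sigma_{X_m}^{\eps_m}\cdots\Sigma_{X_1}^{\eps_1}X_0. \]
The next proposition is a version, for semibricks, of one inclusion in Theorem~\ref{Facts}(4).

\begin{prop}\label{Tree}
The modules $B_\eps$ are $2^m$ non-isomorphic real bricks of dimension $t_m\cdots t_1x_0$. If $\theta\in\Stab(B_\eps)$, then $\phi=t_1\cdots t_m\theta$ satisfies
\[ \langle\phi,x_0\rangle=0\qquad\text{and}\qquad\eps_k\langle\phi,\eta_k\rangle\ge0\quad\text{for }1\le k\le m. \]
\end{prop}

\begin{proof}
Let $B_k$ be the module obtained after $k$ steps and let $\cW_k=\Filt(X_0,\dots,X_k)$. Inductively, $B_{k-1}$ is a real brick in $\cW_{k-1}$ in which all of $X_0,\dots,X_{k-1}$ occur. So it is orthogonal to $X_k$, and $e=-(x_k^\vee,\dim B_{k-1})$ is positive. Thus $B_k$ is defined and has the same properties.

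If $\eps_k=+$, then $X_k$ is a quotient of $B_k$ but not a submodule, and $B_{k-1}$ is the common kernel of all maps $B_k\to X_k$. The dual statement holds if $\eps_k=-$. So $B_k$ determines $\eps_k$ and $B_{k-1}$, which proves the first claim.

Say that $\theta$ is \emph{admissible} for $B_k$ if it vanishes on $\dim B_k$ and is nonnegative on subobjects of $B_k$ in $\cW_k$. Equivalently, it vanishes on $\dim B_k$ and is nonpositive on quotients in $\cW_k$. For such $\theta$, the previous paragraph gives $\eps_k\langle t_k\theta,x_k\rangle\ge0$. We claim that $t_k\theta$ is admissible for $B_{k-1}$.

Suppose that $\eps_k=-$, so that $\langle\theta,x_k\rangle\ge0$. Let $Y\subseteq B_{k-1}$ lie in $\cW_{k-1}$. Its preimage in $B_k$ is an extension of $Y$ by $X_k^e$, given by $e$ elements of $\Ext^1(Y,X_k)$. By~\eqref{eq:CB}, this space has dimension $e'=-(x_k^\vee,y)$ over $\End(X_k)$. After applying an automorphism of $X_k^e$, at most $e'$ of the $e$ elements are nonzero. So the preimage has a direct summand in $\cW_k$ of dimension $y+e''x_k$ with $e''\le e'$. Therefore
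\[ 0\le\langle\theta,y+e''x_k\rangle\le\langle\theta,y+e'x_k\rangle=\langle t_k\theta,y\rangle. \]
The case $\eps_k=+$ is dual, using quotients. The claim follows, and descending induction on $k$ finishes the proof.
\end{proof}

\begin{cor}\label{Collapse}
Keep the above notation.
\begin{enumerate}
\item If $x_0,\dots,x_m$ are linearly dependent, then some $B_\eps$ is not a shard module.
\item Suppose that $x_0,\dots,x_p$ span $V$ and that $x_{p+1},\dots,x_q$ span $V$. Then we can choose $\eps_1,\dots,\eps_q$ so that $\Stab(B_\eps)=\{0\}$ for all $2^{m-q}$ choices of the remaining signs.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\sum c_k\eta_k\in\RR x_0$, and let $\eps_k$ be the sign of $c_k$ whenever $c_k\ne0$. For $\phi$ as in Proposition~\ref{Tree}, the numbers $c_k\langle\phi,\eta_k\rangle$ are nonnegative and sum to zero. So $\phi$ vanishes on $x_0$ and on every $\eta_k$ with $c_k\neq0$.

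The lists $(x_0,\eta_1,\dots,\eta_m)$ and $(x_0,x_1,\dots,x_m)$ are related by a unitriangular matrix. So, in case~(1), there is a relation with some $c_k\ne0$. The positive roots $x_k$ and $t_{k-1}\cdots t_1x_0$ pair negatively, so they are not proportional. Hence $\eta_k$ and $x_0$ are not proportional, and $\dim\Stab(B_\eps)\le n-2$.

In case~(2), triangularity shows that $\eta_1,\dots,\eta_p$ span $V/\RR x_0$. It also shows that $\eta_{p+1},\dots,\eta_q$ span $t_1\cdots t_pV=V$. So each of $\eta_1,\dots,\eta_q$ is a combination of the others modulo $x_0$. A generic relation among them then has all $c_k\ne0$, which forces $\phi=0$.
\end{proof}

\subsection{Framed modules}
Fix a member $X_0$ of a real semibrick $\cS$. A module $M\in\Filt(\cS)$ is \newword{framed} if $X_0$ occurs exactly once in it and no other member of $\cS$ embeds in it. Every nonzero subobject of a framed module contains $X_0$. So the kernel and image of a map between framed modules cannot both be nonzero: \emph{every nonzero map between framed modules is injective}. In particular, a framed module $M$ is a brick, and $\End(M)$ embeds in $\End(X_0)$.

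Suppose now that $\cS=\{X_0\}\cup\{X_j:j\in J\}$ is independent. Its dimension vectors are then the simple roots for the symmetrizable Cartan matrix with entries $(x_i^\vee,x_j)$. Let $G$ be the Coxeter group generated by the reflections $t_j=t_{x_j}$ for $j\in J$, and let $\Omega=Gx_0$.

Since $(x_j,x_0)\le0$ for all $j \in J$, the stabilizer of $x_0$ is the standard parabolic subgroup $G_0$ generated by the $t_j$ with $(x_j,x_0)=0$; see \cite[Section 5.13]{Humphreys}. Let $|\gamma|$ be the least length in $G$ of an element carrying $x_0$ to $\gamma$, and put $\Omega_r=\{\gamma\in\Omega:|\gamma|=r\}$. Then $|t_j\gamma|-|\gamma|$ is $1$, $0$ or $-1$ according as $(x_j,\gamma)$ is negative, zero or positive.

When the $X_j$ are simple, the modules in the next lemma are familiar from Nakajima's quiver varieties at extremal weights; compare \cite{SavageTingley,BK}.

\begin{lemma}\label{Framed}
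For each $\gamma\in\Omega$ there is a framed module $B(\gamma)$ of dimension $\gamma$, unique up to isomorphism. Moreover:
\begin{enumerate}
\item If $j\in J$ and $(x_j,\gamma)\le0$, then $B(\gamma)$ is orthogonal to $X_j$, and $B(t_j\gamma)\cong\Sigma_{X_j}^+B(\gamma)$.
\item For every $r$, the set $\{B(\gamma):\gamma\in\Omega_r\}$ is a real semibrick.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(\gamma,\gamma)>0$, equation~\eqref{eq:CB} gives a nonzero map in some direction between any two framed modules of dimension $\gamma$. This map is injective, which proves uniqueness.

Let $B$ be framed of dimension $\gamma$, with $(x_j,\gamma)\le0$. A nonzero map $B\to X_j$ would be surjective, with a framed kernel $Y$ of dimension $y=\gamma-x_j$. Then $(y,y)>(\gamma,\gamma)$. But~\eqref{eq:CB} gives $(y,y)\le2\dim_\kappa\End(X_0)=(\gamma,\gamma)$. So $B$ is orthogonal to $X_j$, and $\Sigma_{X_j}^+B$ is framed of dimension $t_j\gamma$. Starting from $B(x_0)=X_0$, this proves existence and~(1).

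For~(2), we show by induction on $|\gamma'|$ that, if $B(\gamma)$ embeds in $B(\gamma')$, then $\gamma=\gamma'$ or $|\gamma|<|\gamma'|$. This is clear for $\gamma'=x_0$. Otherwise, choose $j\in J$ with $(x_j,\gamma')>0$. By~(1), $B(\gamma')$ is an extension of copies of $X_j$ by $B(t_j\gamma')$. Choose $\gamma^-\in\{\gamma,t_j\gamma\}$ with $(x_j,\gamma^-)\le0$. Then $B(\gamma^-)$ embeds in $B(\gamma)$ and has no nonzero map to $X_j$, so it embeds in $B(t_j\gamma')$. If $\gamma^-=t_j\gamma'$, then $\gamma\in\{\gamma',t_j\gamma'\}$ and we are done. If not, induction gives
\[ |\gamma|\le|\gamma^-|+1<|t_j\gamma'|+1=|\gamma'|.\qedhere \]
\end{proof}

\subsection{Seeds and blocks}

\begin{definition}
A \newword{seed} is a connected independent real semibrick $\{X_0,X_1,X_2,X_3\}$ such that the Cartan matrix of $\{X_1,X_2,X_3\}$ is connected and of indefinite type. A \newword{block} is a connected independent real semibrick which contains a seed.
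\end{definition}

A connected Cartan matrix of rank three with an infinite edge is indefinite. So a connected independent real semibrick which has an infinite edge and at least four members is a block.

For a seed, we use the notation above with $J=\{1,2,3\}$. Let $b(h)$ be the number of elements of $G$ of length at most $h$.

\begin{lemma}\label{Growth}
For every seed there is a constant $C$ such that, for all $h$, some $r\le h$ satisfies $|\Omega_r|\ge b(h)/C$. In particular, the numbers $|\Omega_r|$ are unbounded.
\end{lemma}

\begin{proof}
The Coxeter group $G$ is irreducible and neither finite nor affine, so it contains a nonabelian free group~\cite{Harpe} and is not amenable. By F\o lner's criterion, there is $a>1$ with $b(h+1)\ge a\,b(h)$ for all $h$. The group $G_0$ has rank at most two, so it has at most $2q+1$ elements of length at most $q$. Decomposing $G$ into cosets gives
\[ b(h)\le\sum_{q=0}^h(2q+1)\,|\Omega_{h-q}|. \]
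Choose $p$ with $\sum_{q>p}(2q+1)a^{-q}\le1/2$. Since $|\Omega_{h-q}|\le b(h-q)\le a^{-q}b(h)$, the terms with $q>p$ contribute at most $b(h)/2$. So we can take $C=2(p+1)^2$.
\end{proof}

The sets $\Omega_r$ supply large semibricks, but they may span too small a subspace. The next lemma enlarges the span.

\begin{lemma}\label{Enlarge}
Let $\cS=\cT_1\sqcup\dots\sqcup\cT_{2m}\sqcup\{X\}$ be a real semibrick. Suppose that each $\cT_k$ is connected and independent, with the same span $U$, and that $x\notin U$ and $(x,U)\ne0$. Then there are $Z_1,\dots,Z_m\in\Filt(\cS)$ such that the sets $\cT_k\cup\{Z_k\}$, for $k\le m$, are disjoint, connected and independent, with span $U+\RR x$, and their union is a real semibrick.
\end{lemma}

\begin{proof}
Choose $Y_k\in\cT_{m+k}$ with $(x,y_k)<0$ and put $Z_k=\Sigma_{Y_k}^+X$. This is a real brick in $\Filt(X,Y_k)$, so it is orthogonal to all members of $\cT_1,\dots,\cT_m$. The $Z_k$ are framed with respect to $X$. Since $Y_k$ occurs in $Z_k$ and in no other $Z_l$, none of them embeds in another. So they are pairwise orthogonal. Finally, $z_k=t_{y_k}x$ lies in $x+U$, and $(z_k,U)\ne0$ because $t_{y_k}$ preserves $U$.
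\end{proof}

\begin{prop}\label{Duplicate}
Let $\cS$ be a block with span $U$, and let $m\ge1$. Then $\Filt(\cS)$ contains a real semibrick which is a disjoint union of $m$ blocks, each with span $U$.
\end{prop}

\begin{proof}
First let $\cS$ be a seed. Choose $r$ with $\Omega_r$ very large. Pass to a subset, containing at least an eighth of $\Omega_r$, on which each of the three functions $(x_j,-)$ is either always positive or always nonpositive.

All roots in $\Omega$ have the same length. So, by Lemma~\ref{Framed}(2), the number $(\gamma^\vee,\gamma')$ for distinct $\gamma,\gamma'\in\Omega_r$ is a nonpositive integer, symmetric in $\gamma$ and $\gamma'$. Color the pair according to whether this integer is $0$, is $-1$, or is at most $-2$. A set of $k$ roots which is monochromatic in one of the first two colors has a Gram matrix of rank at least $k-1$, so $k\le5$. By Ramsey's theorem, our subset contains a set $\cA$ of $10m$ roots, any two of which are joined by an infinite edge.

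If $\cA$ contains $m$ disjoint bases of $U$, the corresponding modules $B(\gamma)$ form the required blocks. Otherwise, delete from $\cA$ a maximal family of disjoint bases. At least $6m$ roots remain, and they span a proper subspace $U'\subset U$. Any three of them are independent, so any three form a basis of $U'$.

A $G$-stable subspace which meets $\Omega$ contains $x_0$, and then by connectedness it contains every $x_j$. So $t_jU'\ne U'$ for some $j\in J$. This implies that $x_j\notin U'$ and $(x_j,U')\ne0$. If $(x_j,-)$ is positive on $\cA$, replace $\cA$ and $U'$ by $t_j\cA\subseteq\Omega_{r-1}$ and $t_jU'$. Lemma~\ref{Framed} now shows that $X_j$ and the modules $B(\gamma)$, for $\gamma\in\cA$, form a real semibrick. Apply Lemma~\ref{Enlarge} to $X_j$ and $2m$ disjoint triples from $\cA$. Each resulting set has four members and an infinite edge, so it is a block.

For a general block we induct on $|\cS|$. If $\cS$ is not a seed, there is $X\in\cS$ such that $\cS\setminus\{X\}$ is a block. Find $2m$ blocks in $\Filt(\cS\setminus\{X\})$ by induction, and apply Lemma~\ref{Enlarge} to these and $X$.
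\end{proof}

\subsection{Existence of a block}

\begin{prop}\label{BlockExists}
If $A$ is connected and indefinite, with $n\ge4$, then some block spans $V$.
\end{prop}

\begin{proof}
It suffices to find a block with span $V_I$ for some set $I$ of vertices. Indeed, its members are supported on $I$, and adding the $S_i$ for $i\notin I$ gives a block with span $V$. There are three cases.

\smallskip
\emph{Case 1: Some connected subdiagram with three vertices is indefinite.} The simple modules at these vertices and at one adjacent vertex form a seed.

\smallskip
\emph{Case 2: Some connected subdiagram $J$ with $|J|\ge3$ is affine.} Let $v\notin J$ be adjacent to $J$ and put $I=J\cup\{v\}$. We use framed modules for the semibrick $\{S_i:i\in I\}$, with $X_0=S_v$. Let $\delta$ be the null root of $J$ and put $k=-(\alpha_v,\delta)>0$.

We recall some facts from \cite[Sections 6.3 and 6.5]{Kac}. There is a subset $K\subset J$, omitting one vertex, such that every root of $\Phi_J$ is congruent modulo $\RR\delta$ to a positive multiple of a root of $\Phi_K$. The translations in the affine Weyl group of $J$ are indexed by a lattice $\Gamma$ which spans $V_K$. Translation by $\mu\in\Gamma$ carries $\alpha_v$ to
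\[ \gamma_\mu=\alpha_v-k\mu+Q(\mu)\delta,\qquad\text{where }Q(\mu)=\tfrac k2(\mu,\mu)-(\alpha_v,\mu). \]

Since $|K|\ge2$, we can choose $\nu\in\Gamma$ having both a positive and a negative coefficient in the basis of simple roots, and with $k^2(\nu,\nu)\ge4(\alpha_v,\alpha_v)$. Next choose $\mu\in\Gamma$ such that $\mu$ and $\mu+\nu$ pair positively with $\alpha_j$ for all $j\in K$, and such that $Q(\mu)\ne Q(\mu+\nu)$. This is possible because the last condition excludes only an affine hyperplane. Put $\gamma=\gamma_\mu$ and $\gamma'=\gamma_{\mu+\nu}$. We claim that
\[ \{B(\gamma),B(\gamma')\}\cup\{S_j:j\in K\} \]
is a block with span $V_I$.

The dimension vectors form a basis of $V_I$, because $Q(\mu)\ne Q(\mu+\nu)$. For $j\in K$ we have $(\alpha_j,\gamma)<0$ and $(\alpha_j,\gamma')<0$. So $S_j$ is orthogonal to both $B(\gamma)$ and $B(\gamma')$, by Lemma~\ref{Framed}(1), and is joined to both. Also,
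\[ (\gamma,\gamma')=(\alpha_v,\alpha_v)-\tfrac12k^2(\nu,\nu)\le-(\alpha_v,\alpha_v), \]
which gives an infinite edge. It remains to show that $B(\gamma)$ and $B(\gamma')$ are orthogonal.

By the choice of $\nu$, there is $\theta\in V^*$ which is positive on $\alpha_j$ for $j\in K$ and vanishes on $\nu$, $\delta$ and $\gamma$. It then vanishes on $\gamma'$. Take a shortest expression $\gamma=s_{i_r}\cdots s_{i_1}\alpha_v$ with all $i_l\in J$, so that $B(\gamma)=\Sigma_{i_r}^+\cdots\Sigma_{i_1}^+S_v$. By Theorem~\ref{Facts}(4), the cone $\Stab(B(\gamma))$ is defined within $\gamma^\perp$ by the inequalities $\langle-,\eta\rangle\le0$, where $\eta$ runs over the roots $s_{i_r}\cdots s_{i_{l+1}}\alpha_{i_l}$. Each such $\eta$ is a positive root of $\Phi_J$, and
\[ 0<(\eta,\gamma)=(\eta,\alpha_v)-k(\eta,\mu)\le-k(\eta,\mu). \]
So $\eta$ is congruent modulo $\RR\delta$ to a positive multiple of a negative root of $\Phi_K$. Hence $\langle\theta,\eta\rangle<0$, and $\theta$ lies in the interior of $\Stab(B(\gamma))$ within $\gamma^\perp$.

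The coefficient of $\alpha_v$ in $\gamma$ is $1$, so no proper nonzero submodule of $B(\gamma)$ has dimension proportional to $\gamma$. Therefore $\theta$ is strictly positive on all such submodules; that is, $B(\gamma)$ is $\theta$-stable. The same argument applies to $B(\gamma')$, and non-isomorphic $\theta$-stable modules are orthogonal.

\smallskip
\emph{Case 3: Neither of the above.} There is no infinite edge in the Dynkin diagram, as otherwise we would be in Case~1. Let $I$ be a minimal subdiagram which is not of finite type. Then $I$ is connected and indefinite, $|I|\ge4$, and all proper subdiagrams of $I$ have finite type. So its Coxeter graph is compact hyperbolic.

By Lann\'er's classification \cite[Section 6.9]{Humphreys}, the compact hyperbolic graphs with at least four vertices and with edge labels in $\{3,4,6\}$ are the cycles labeled $(3,3,3,4)$, $(3,4,3,4)$ and $(3,3,3,3,4)$. The numbers $d_i$ are equal across an edge labeled $3$, and differ by a factor of $2$ across an edge labeled $4$. So only the second cycle can occur. After renumbering and scaling the form, the Gram matrix of $I$ is
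\[ \begin{bmatrix}2&-1&0&-2\\-1&2&-2&0\\0&-2&4&-2\\-2&0&-2&4\end{bmatrix}. \]
Use framed modules for $\{S_1,S_2,S_3,S_4\}$, with $X_0=S_4$. The set $\Omega_3$ consists of
\begin{align*}
s_3s_2s_1\alpha_4&=(2,2,3,1), & s_2s_3s_1\alpha_4&=(2,4,1,1),\\
s_1s_2s_3\alpha_4&=(4,2,1,1), & s_3s_2s_3\alpha_4&=(0,2,2,1).
\end{align*}
The determinant of these four vectors is $\pm12$. The first pairs with the other three to give $-16$, $-8$ and $-2$. So the real semibrick given by Lemma~\ref{Framed}(2) is independent and connected, and has an infinite edge. It is a block with span $V_I$.
\end{proof}

\section{Stability domains and biclosed sets}\label{sec:torsion}

In this section $A$ is arbitrary. Our goal is Proposition~\ref{Inequalities}, which describes the stability domain of a real brick in terms of a biclosed set. Torsion classes serve as an intermediate step. Passing from a torsion class to the dimension vectors of its real bricks was proposed at the end of \cite[Section 6]{DST}, where the need for a statement like the following was also pointed out. Its proof is in Appendix~\ref{appendix}.

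\begin{prop}\label{RankTwo}
Let $X_1$, $X_2$ and $Z$ be real bricks with $z\in\RR_{\ge0}x_1+\RR_{\ge0}x_2$. Then $\Hom(X_1\oplus X_2,Z)\ne0$ and $\Hom(Z,X_1\oplus X_2)\ne0$.
\end{prop}

\subsection{Reflecting torsion classes}
A \newword{torsion class} $T$ is a class of modules containing $0$ and closed under quotients and extensions. Its torsion free class is $T^\perp=\{M:\Hom(T,M)=0\}$. We write $\add S_i$ for the class of direct sums of copies of $S_i$.

\begin{lemma}\label{ReflectTorsion}
Fix a vertex $i$. There is an involution $T\mapsto T^*$ on torsion classes with the following properties.
\begin{enumerate}
\item Exactly one of $T$ and $T^*$ contains $S_i$. We have $0^*=\add S_i$ and $\Mod(\Lambda)^*=\NoQuot_i$.
\item Let $T_1\subseteq T_2$, with $S_i\notin T_2$ or $S_i\in T_1$. Then $T_1^*\subseteq T_2^*$, and $\Sigma_i^+$ or $\Sigma_i^-$, respectively, is an equivalence from $T_2\cap T_1^\perp$ to $T_2^*\cap(T_1^*)^\perp$.
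\item Let $T_1\subseteq T_2$, with $S_i\in T_2\setminus T_1$. Then there is a torsion class $T$ with $T_1\subseteq T\subset T^*\subseteq T_2$ such that $S_i$ is the only brick in $T^*\cap T^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{pair} in a full subcategory, we mean two classes of its objects, each of which is the $\Hom$-orthogonal of the other within that subcategory. The torsion classes which do not contain $S_i$ are those contained in the torsion class $\NoQuot_i$. For such a $T$, the torsion free quotient of any module in $\NoQuot_i$ lies in $T^\perp\cap\NoQuot_i$. It follows that $T\mapsto(T,T^\perp\cap\NoQuot_i)$ is a bijection from these torsion classes to pairs in $\NoQuot_i$. Dually, $T\mapsto(T\cap\NoSub_i,T^\perp)$ is a bijection from torsion classes containing $S_i$ to pairs in $\NoSub_i$. The equivalences $\Sigma_i^\pm$ match the two kinds of pairs and preserve their order. This defines the involution and gives (1) and~(2).

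For~(3), let $T'$ be the smallest torsion class containing $T_1$ and $S_i$, so $(T')^\perp=T_1^\perp\cap\NoSub_i$. Put $T=T'\cap\NoQuot_i$. To prove that $T^*=T'$, we must show that a module $M\in\NoQuot_i$ lies in $T'$ if and only if $\Sigma_i^+M$ does.

The cokernel of $M\to\Sigma_i^+M$ lies in $\add S_i$, which gives one direction. Conversely, if $M\notin T'$, then $M$ has a nonzero quotient $Y\in T_1^\perp\cap\NoSub_i$. Then $Y\in\NoQuot_i$, and $\Sigma_i^+Y$ is an extension of copies of $S_i$ by $Y$. Since $S_i\in T_1^\perp$, we get $\Sigma_i^+Y\in(T')^\perp$. There is a nonzero map $\Sigma_i^+M\to\Sigma_i^+Y$, so $\Sigma_i^+M\notin T'$.

Finally, suppose that $X\not\cong S_i$ is a brick in $T^*\cap T^\perp$. It is not in $\NoQuot_i$, since it would then be in $T$. So $X\in\NoSub_i$, and $X=\Sigma_i^+M$ with $M\in T$. The natural map $M\to X$ is nonzero, a contradiction.
\end{proof}

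Let $D(T)$ be the set of dimension vectors of real bricks in $T$, and let $\hD(T)$ be the associated subset of $\Phi$.

\begin{lemma}\label{TorsionRoots}
If $T_1\subseteq T_2$, then $D(T_2)\setminus D(T_1)$ is the set of dimension vectors of real bricks in $T_2\cap T_1^\perp$. For every $T$, the set $D(T)$ is biclosed, and $\hD(T^*)=s_i\hD(T)$ for the involution at any vertex $i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{RankTwo} with $X_1=X_2$, a real brick in $T^\perp$ cannot have dimension vector in $D(T)$. So the first claim reduces to the following statement, for each $\gamma\in\Phi^+$.
\begin{itemize}
\item[$(E_\gamma)$] If $T_1\subseteq T_2$ and $\gamma\in D(T_2)\setminus D(T_1)$, then $T_2\cap T_1^\perp$ contains a brick of dimension $\gamma$.
\end{itemize}
This is clear for simple roots. Let $\gamma\ne\alpha_i$ and assume $(E_{s_i\gamma})$. Put $f(T)=1$ if $s_i\gamma\in D(T^*)$, and $f(T)=0$ otherwise.

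We claim that, if $T_1\subseteq T_2$ with $f(T_1)=0$ and $f(T_2)=1$, then $T_2\cap T_1^\perp$ contains a brick of dimension $\gamma$. In the situation of Lemma~\ref{ReflectTorsion}(2), this follows from $(E_{s_i\gamma})$. Otherwise, take $T$ as in Lemma~\ref{ReflectTorsion}(3). Applying $(E_{s_i\gamma})$ to $T\subset T^*$ gives $f(T)=f(T^*)$. So we may replace $(T_1,T_2)$ by one of $(T_1,T)$ and $(T^*,T_2)$, and these are covered by the first situation.

We have $f(0)=0$. There is a brick of dimension $s_i\gamma$, by Theorem~\ref{DSTMain}, but there is none in $\NoQuot_i^\perp=\add S_i$. So $(E_{s_i\gamma})$ gives $s_i\gamma\in D(\NoQuot_i)$; that is, $f(\Mod(\Lambda))=1$. Now apply the claim to $(0,T)$ if $f(T)=1$, and to $(T,\Mod(\Lambda))$ if $f(T)=0$. We obtain
\begin{equation}\label{eq:equivariant}
\gamma\in D(T)\iff s_i\gamma\in D(T^*),
\end{equation}
and the claim becomes $(E_\gamma)$.

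Thus $(E_\gamma)$ holds for all $\gamma$, by induction on depth. The argument then proves~\eqref{eq:equivariant} for all $i$ and all $\gamma\ne\alpha_i$. With Lemma~\ref{ReflectTorsion}(1), this gives $\hD(T^*)=s_i\hD(T)$. Finally, every root in $\Phi^+\setminus D(T)$ is the dimension vector of a brick in $T^\perp$, so $D(T)$ is biclosed by Proposition~\ref{RankTwo}.
\end{proof}

\subsection{The inequalities defining a stability domain}

\begin{prop}\label{Inequalities}
Let $B$ be a real brick of dimension $\beta$. There are biclosed sets $D_1$ and $D_2=D_1\sqcup\{\beta\}$, and roots $\eta_1,\dots,\eta_r\in\hD_1\cap\hD_2$ with $(\eta_k,\beta)\ne0$, such that
\[ \Stab(B)=\{\theta\in\beta^\perp:\langle\theta,\eta_k\rangle\ge0\text{ for }1\le k\le r\}. \]
\end{prop}

\begin{proof}
We first find torsion classes $T_1\subseteq T_2$ such that $B$ is the only brick in $T_2\cap T_1^\perp$, using the standard construction from \cite{BCZ,DIRRT}. Let $T_2$ be the smallest torsion class containing $B$, and let $T_1=\{M\in T_2:\Hom(M,B)=0\}$. A brick $X\in T_2\cap T_1^\perp$ admits nonzero maps $f:X\to B$ and $g:B\to X$. All proper quotients of $B$ lie in $T_1$, so $g$ is injective. Then $gf$ is nonzero, hence invertible, and $X\cong B$.

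We now show, for any such $T_1\subseteq T_2$, that the sets $D_l=D(T_l)$ work. By Lemma~\ref{TorsionRoots}, they are biclosed and differ by $\beta$. We find the $\eta_k$ by induction on $\dep(\beta)$. If $\beta$ is simple, none are needed. Otherwise choose $i$ with $(\alpha_i,\beta)>0$ and write $B=\Sigma_i^\pm B'$ as in Theorem~\ref{Facts}(4).

If the sign is $+$, then $B\in\NoSub_i$, so $S_i$ is a quotient of $B$ by~\eqref{eq:CB}. Thus $S_i\in T_2$. Since $S_i\notin T_2\cap T_1^\perp$ and $S_i$ is simple, we have $S_i\in T_1$. If the sign is $-$, then $S_i$ is a submodule of $B$, so $S_i\in T_1^\perp$ and hence $S_i\notin T_2$. In both cases $\mp\alpha_i\in\hD_1\cap\hD_2$, and Lemma~\ref{ReflectTorsion}(2) shows that $B'$ is the only brick in $T_2^*\cap(T_1^*)^\perp$.

Let $\eta_k'$ be the roots given by induction for $B'$ and $T_1^*\subseteq T_2^*$. By Theorem~\ref{Facts}(4) and Lemma~\ref{TorsionRoots}, the roots $s_i\eta_k'$ together with $\mp\alpha_i$ have the required properties.
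\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{Gap}}\label{ssec:gap}
Let $B$ be a real brick which is not a shard module, and use the notation of Proposition~\ref{Inequalities}. No $\theta\in\beta^\perp$ is strictly positive on all the $\eta_k$. By Gordan's theorem, there is a relation
\begin{equation}\label{eq:relation}
c_1\eta_1+\dots+c_r\eta_r+c\beta=0
\end{equation}
in which the $c_k$ are nonnegative and not all zero. We have $\beta\in\hD_1$ and $-\beta\in\hD_2$. So, for some $D\in\{D_1,D_2\}$, equation~\eqref{eq:relation} is a nontrivial nonnegative relation among elements of $\hD$.

Every root which occurs in~\eqref{eq:relation} with a nonzero coefficient vanishes on $\Stab(B)$. If $\dim\Stab(B)\ge n-2$, these roots span a space of dimension at most two. By Carath\'eodory's theorem, some set of at most three of them is not pointed. This contradicts the fact that $D$ is biclosed. \qed

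\subsection{Proof of Theorem~\ref{Good}}
By Theorem~\ref{DSTMain}, we must show that every real brick $B$ is a shard module. For $n\le2$ this follows from Proposition~\ref{Gap}. Otherwise, suppose that $B$ is a counterexample, and take $D$ and the relation~\eqref{eq:relation} from Section~\ref{ssec:gap}. In finite type and in rank three, this contradicts Theorem~\ref{Biclosed}(1).

Let $A$ be affine, and let $\theta$ be given by Theorem~\ref{Biclosed}(2) for $D$. We claim that $\langle\theta,\beta\rangle=0$. If not, choose $\beta'=\pm\beta$ with $\langle\theta,\beta'\rangle>0$, and $N>0$ such that $\beta'\pm N\delta$ are roots. Then $\theta$ is positive on these two roots, so they lie in $\hD$. They are different from $\pm\beta$, so they lie in both $\hD_1$ and $\hD_2$. One of these two sets also contains $-\beta'$. The relation
\[ (\beta'+N\delta)+(\beta'-N\delta)+2(-\beta')=0 \]
contradicts biclosedness, which proves the claim.

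Since $\theta$ is nonnegative on $\hD$, it vanishes on every $\eta_k$ with $c_k\ne0$. Since $(\eta_k,\beta)\ne0$, these roots lie in the same irreducible component $\Psi$ as $\beta$. So $\hD\cap\Psi$ is not pointed, contrary to Theorem~\ref{Biclosed}(2). \qed

\subsection{Proof of Theorem~\ref{Bad}}
By Proposition~\ref{BlockExists} there is a block $\cS_0$ with span $V$. Using Proposition~\ref{Duplicate} repeatedly, choose for each $k\ge1$ two blocks whose disjoint union $\cS_k\sqcup\cS_k'$ is a real semibrick in $\Filt(\cS_{k-1})$. Then $\bigcup_k\cS_k'$ is an infinite real semibrick.

For the count, apply Proposition~\ref{Duplicate} to $\cS_0$ with $m=3$. This gives a real semibrick $\cT_1\sqcup\cT_2\sqcup\cT_3$ made of three blocks, each spanning $V$. List $\cT_1$ as $X_0,\dots,X_{n-1}$ so that each initial segment is connected, and list $\cT_2$ as $X_n,\dots,X_{2n-1}$. Put $\beta_0=t_{x_{2n-1}}\cdots t_{x_1}x_0$. Choose a seed $\{Y_0,Y_1,Y_2,Y_3\}\subseteq\cT_3$, and let $G$, $\Omega$, $b(h)$ and $C$ refer to this seed. All these choices are now fixed.

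Let $h\ge0$. By Lemma~\ref{Growth} there is $p\le h$ such that $N=|\Omega_p|$ satisfies $b(h)/C\le N\le b(h)$. Write the elements of $\Omega_p$ as $\gamma_l=u_ly_0$, for $1\le l\le N$, where $u_l\in G$ has length $p$.

The order of the $\gamma_l$ matters for the depth estimate. Traversing a spanning tree of the ball of radius $h$ in the Cayley graph of $G$ gives a closed walk from the identity, of length less than $2b(h)$, which visits every $u_l$. Number the $u_l$ in the order in which the walk first visits them. With $\ell_G$ denoting length in $G$, we get
\begin{equation}\label{eq:tour}
\ell_G(u_1)+\ell_G(u_1^{-1}u_2)+\dots+\ell_G(u_{N-1}^{-1}u_N)+\ell_G(u_N)\le2b(h).
\end{equation}

By Lemma~\ref{Framed}(2), the list
\[ X_0,\ \dots,\ X_{2n-1},\ B(\gamma_1),\ \dots,\ B(\gamma_N) \]
is a real semibrick. No root pairs to zero with all of $V$, so every member after $X_{n-1}$ is joined to a member of $\cT_1$. Proposition~\ref{Tree} and Corollary~\ref{Collapse}(2) now give $2^N$ non-isomorphic bricks with stability domain $\{0\}$ and dimension vector
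\[ \beta=t_{\gamma_N}\cdots t_{\gamma_1}\beta_0. \]

Since $t_{\gamma_l}=u_lt_{y_0}u_l^{-1}$, inequality~\eqref{eq:tour} shows that $t_{\gamma_N}\cdots t_{\gamma_1}$ is a word of length at most $2b(h)+N\le3b(h)$ in the four fixed reflections $t_{y_j}$. By~\eqref{eq:depth}, we have $\dep(\beta)\le C'b(h)$ for a constant $C'$ independent of $h$.

Given $r\ge C'$, take $h$ maximal with $C'b(h)\le r$. Then $\dep(\beta)\le r$. Since $b(h+1)\le4b(h)$, we also have $N\ge b(h)/C\ge r/(4CC')$. The theorem follows with $c=1/(4CC')$. \qed

\subsection{Proof of Theorem~\ref{Main}}
Theorem~\ref{Good} shows that (1) implies~(2). Assume~(2). Then (3) and~(4) follow from Theorem~\ref{DSTMain}, and so does~(5), by the bound on the number of shards in Section~\ref{sec:roots}. By Corollary~\ref{Collapse}(1), each connected component of a real semibrick has at most $n$ members. There are at most $n$ components, since roots which pair to zero with one another are linearly independent. So (6) holds. Finally, if (1) fails, then Theorem~\ref{Bad} shows that each of (3), (4), (5) and~(6) fails. \qed

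\section{A counterexample in rank four}\label{sec:example}

By Theorem~\ref{Good}, four is the least rank in which a real brick can fail to be a shard module. Here is an explicit instance. Let the Dynkin diagram be the complete graph on $\{0,1,2,3\}$, with simple edges and all $d_i=1$. We use framed modules for the four simple modules, with $X_0=S_0$. The set $\Omega_2$ consists of the six roots $\alpha_0+2\alpha_i+\alpha_j$, where $i$ and $j$ are distinct elements of $\{1,2,3\}$. Four of these are
\[ \gamma_0=(1,2,1,0),\quad\gamma_1=(1,1,2,0),\quad\gamma_2=(1,0,2,1),\quad\gamma_3=(1,2,0,1). \]
They satisfy $2\gamma_0+\gamma_2=2\gamma_1+\gamma_3$, and their Gram matrix is
\[ \begin{bmatrix}2&-1&-7&-1\\-1&2&-1&-7\\-7&-1&2&-10\\-1&-7&-10&2\end{bmatrix}. \]
So the modules $B(\gamma_k)$ form a connected real semibrick which is not independent. Proposition~\ref{Tree} produces eight real bricks $B_\eps$ of dimension
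\[ \gamma_0+\gamma_1+8\gamma_2+88\gamma_3=(98,179,19,96), \]
and at least one of them is not a shard module, by Corollary~\ref{Collapse}(1).

Every nonzero submodule of $B(\gamma_k)$ contains $S_0$, so the weight $(3,-1,-1,-1)$ lies in $\Stab(B(\gamma_k))$ for all $k$. Semistability is preserved by extensions, so this weight lies in every $\Stab(B_\eps)$. By Proposition~\ref{Gap}, any $B_\eps$ which is not a shard module has a stability domain of dimension exactly $1=n-3$.

\appendix

\section{Proof of Proposition~\ref{RankTwo}}\label{appendix}

We lift the three bricks to a deformed preprojective algebra in the sense of Crawley-Boevey and Holland~\cite{CBH}, chosen so that they involve at most two simple modules. The lifting argument adapts the smoothness of the moment map at a brick~\cite{CB}.

\subsection{Deforming real bricks}
Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $\kappa$: a power series ring if $\kappa$ has characteristic zero, and a Cohen ring otherwise. Let $\pi$ be a uniformizer and $\KK$ the fraction field. The extensions $\kappa(d)$ lift to unramified extensions $\cO(d)$, with fraction fields $\KK(d)$.

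In \cite[Section 4.2]{DST}, $\Lambda$ is defined as the quotient of a path algebra, generated by bimodules $E(j\leftarrow i)$, by one quadratic relation $\rho_i$ at each vertex. The $\rho_i$ are written using dual bases for trace forms, so the definition makes sense over each ring $k\in\{\kappa,\cO,\KK\}$. For $\lambda\in k^n$, let $\Lambda_k^\lambda$ be the quotient of the path algebra by the relations $\rho_i=\lambda_ie_i$.

After extending scalars to $k(L)$, the path algebra becomes that of a doubled quiver, and $\sum\rho_i$ becomes the usual sum of commutators $\sum\pm(a^*a-aa^*)$. Hence, if $M$ is a module over the path algebra which is free of finite rank over $k$, then
\begin{equation}\label{eq:trace}
\textstyle\sum_i\tr_k(f\rho_i|_{M_i})=0\qquad\text{for all }f\in\End(M).
\end{equation}

For two such modules $M$ and $N$, put
\begin{gather*}
C^0=C^2=\bigoplus_i\Hom_{k(d_i)}(M_i,N_i),\\
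C^1=\bigoplus_{i\ne j}\Hom_{k(d_j)}(E(j\leftarrow i)\otimes_{k(d_i)}M_i,N_j).
\end{gather*}
Let $\partial^0:C^0\to C^1$ be the commutator with the structure maps. An element $g\in C^1$ defines an upper triangular action of the path algebra on $N\oplus M$; let $\partial^1g\in C^2$ be the off-diagonal block of the action of $\sum\rho_i$.

Let $k$ be a field. The trace pairings of \cite[Appendix A]{DST} identify $C^p(M,N)$ with the dual of $C^{2-p}(N,M)$, naturally in $M$ and $N$. Under these pairings, $\partial^0$ and $\partial^1$ are adjoint up to sign. This is an identity of traces which uses no relations. If $M$ and $N$ are $\Lambda_k^\lambda$-modules, then directly from the definitions $\ker\partial^0=\Hom(M,N)$ and $\ker\partial^1/\operatorname{im}\partial^0=\Ext^1(M,N)$. So~\eqref{eq:CB} holds for $\Lambda_k^\lambda$, and $\Ext^1(M,N)$ is naturally dual to $\Ext^1(N,M)$. For symmetric $A$, see also~\cite{CBK}.

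Now let $\theta\in V^*$ take integer values on the simple roots, and put $\lambda_i=\pi L\langle\theta,\alpha_i\rangle/d_i$. Let $\cC$ be the category of finite dimensional $\Lambda_\KK^\lambda$-modules. Taking $f=1$ in~\eqref{eq:trace} shows that
\begin{equation}\label{eq:theta}
\langle\theta,\dim M\rangle=0\qquad\text{for every }M\in\cC.
\end{equation}

\begin{lemma}\label{Lift}
To each real brick $X$ of $\Lambda$ with $\langle\theta,x\rangle=0$, we can assign a brick $X_\KK\in\cC$ of dimension $x$, so that $\Hom(X,Y)=0$ implies $\Hom(X_\KK,Y_\KK)=0$.
\end{lemma}

\begin{proof}
Put $d=d_x$, so $\End(X)=\kappa(d)$. The ring $\cO(d_i)\otimes_\cO\cO(d)$ is a product of unramified extensions of $\cO$. So we can lift each $X_i$ to a projective module $\widetilde X_i$ over this ring, and we can lift the structure maps $\cO(d)$-linearly.

Suppose that $\rho_i-\lambda_i$ acts on $\widetilde X_i$ as $\pi^mh_i$ for all $i$. This holds for $m=1$. For $f\in\cO(d)$, the sum $\sum_i\lambda_i\tr(f|_{\widetilde X_i})$ is a multiple of $\langle\theta,x\rangle$, so it is zero. With~\eqref{eq:trace}, this gives $\sum_i\tr(fh_i)=0$. So the reduction $\bar h\in C^2(X,X)$ annihilates $\ker\partial^0=\End(X)$, and therefore $\bar h=\partial^1g$ for some $g$.

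The complex $C^\bullet(X,X)$ is a complex of $\kappa(d)$-bimodules. As $\kappa(d)/\kappa$ is separable, the $\kappa(d)$-linear cochains form a direct summand of it. So we may take $g$ to be $\kappa(d)$-linear. Subtracting $\pi^m$ times an $\cO(d)$-linear lift of $g$ from the structure maps replaces $m$ by $m+1$. In the limit we obtain a $\Lambda_\cO^\lambda$-module $\widetilde X$, and we put $X_\KK=\widetilde X\otimes_\cO\KK$.

The rank of $\partial^0$ over $\KK$ is at least its rank over $\kappa$. So $\dim_\KK\Hom(X_\KK,Y_\KK)\le\dim_\kappa\Hom(X,Y)$. In particular, the inclusion $\KK(d)\subseteq\End(X_\KK)$ is an equality.
\end{proof}

\subsection{Reflection at a simple module}
Call a brick $X\in\cC$ \newword{positive} if $(x,x)>0$. Such a brick has no self-extensions. Indeed, $(x,x)/2$ is the dimension of $C^0(X,X)$ minus the dimensions of the summands of $C^1(X,X)$ with $i<j$. All these spaces are vector spaces over $\End(X)$. So $(x,x)$ is a positive multiple of $2\dim_\KK\End(X)$, and~\eqref{eq:CB} forces $\Ext^1(X,X)=0$.

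The next lemma is an elementary form of the spherical twist of Seidel and Thomas~\cite{SeidelThomas}.

\begin{lemma}\label{Twist}
Let $S\in\cC$ be a positive simple module, of dimension $s$. There is an equivalence $\Sigma_S^+$, with inverse $\Sigma_S^-$, from $\{M:\Hom(M,S)=0\}$ to $\{M:\Hom(S,M)=0\}$. It acts on dimension vectors by the reflection $t_s$, and preserves the multiplicity of every composition factor other than $S$.
\end{lemma}

\begin{proof}
Let $\Hom(M,S)=0$, and let $M_0$ be the quotient of $M$ by its largest submodule of the form $S^a$. Then $M_0$ is orthogonal to $S$. The connecting map embeds $\Hom(S^a,S)$ as an $\End(S)$-subspace $E_M\subseteq\Ext^1(M_0,S)$. Every module orthogonal to $S$, with every choice of such a subspace, arises in this way. Maps $M\to N$ correspond bijectively to maps $f:M_0\to N_0$ with $f^*E_N\subseteq E_M$.

Dually, modules with $\Hom(S,M)=0$ correspond to modules $M_0$ orthogonal to $S$ equipped with a subspace $E_M'\subseteq\Ext^1(S,M_0)$. Here the condition on maps is $f_*E_M'\subseteq E_N'$. Taking annihilators under the natural duality of $\Ext^1$ identifies the two descriptions. The dimensions over $\End(S)$ of a subspace and its annihilator add up to $-2(s,\dim M_0)/(s,s)$, by~\eqref{eq:CB}. This gives the action on dimension vectors.
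\end{proof}

\begin{lemma}\label{Factors}
Every composition factor of a positive brick $X\in\cC$ is positive.
\end{lemma}

\begin{proof}
We induct on the length of $X$. Some composition factor $S$ has $(s,x)>0$. By~\eqref{eq:CB}, non-isomorphic simple modules pair nonpositively, so $(s,s)>0$. If $X\not\cong S$, then $S$ is not both a submodule and a quotient of $X$, so one of $\Sigma_S^\pm X$ is defined. It is a shorter positive brick with the same composition factors apart from $S$.
\end{proof}

\begin{lemma}\label{Slope}
Let $S$ and $S'$ be positive simple modules in $\cC$, with linearly independent dimension vectors $s$ and $s'$. Let $\omega$ be the alternating form on their span with $\omega(s,s')=1$. Let $X$ and $Z$ be positive bricks with no composition factors other than $S$ and $S'$. If
\[ \Hom(X,Z)=\Hom(X,S')=\Hom(S,Z)=0, \]
then $\omega(x,z)>0$.
\end{lemma}

\begin{proof}
We induct on the length of $Z$, for both orderings of $S$ and $S'$ at once. If $X$ is simple, then $X=S$, and $S'$ occurs in $Z$. If $Z$ is simple, then $Z=S'$, and $S$ occurs in $X$. In both cases the claim is clear.

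Suppose that neither is simple. Then $S$ is a proper quotient of $X$ and $S'$ is a proper submodule of $Z$. Since $X$ and $Z$ are bricks, $\Hom(S,X)=\Hom(Z,S')=0$. So both $\Sigma_{S'}^+$ and $\Sigma_S^-$ are defined on $X$ and $Z$.

As $(z,z)>0$, we have $(s',z)>0$ or $(s,z)>0$. Apply $\Sigma_{S'}^+$ in the first case and $\Sigma_S^-$ in the second. This gives positive bricks $X'$ and $Z'$ with $\Hom(X',Z')=0$, and $Z'$ is shorter than $Z$. In the first case $\Hom(S',Z')=0$, so $S$ embeds in $Z'$, and hence $\Hom(X',S)=0$. In the second case $\Hom(X',S)=0$, so $S'$ is a quotient of $X'$, and hence $\Hom(S',Z')=0$. By induction, with $S$ and $S'$ exchanged, $\omega(x',z')<0$. A reflection changes the sign of $\omega$, so $\omega(x,z)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{RankTwo}]
Let $R$ be the span of $x_1$ and $x_2$. Only finitely many nonnegative integer vectors are bounded coordinatewise by $x_1+x_2+z$. Choose an integral $\theta$ which vanishes on $R$, but not on any such vector outside $R$. By Lemma~\ref{Lift}, it suffices to prove the claim for the lifts of the three bricks to $\cC$, which we again call $X_1$, $X_2$ and $Z$.

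Their composition factors are positive, by Lemma~\ref{Factors}, and have dimension vectors in $R$, by~\eqref{eq:theta}. Non-isomorphic simple modules pair nonpositively. So, as at the start of Section~\ref{sec:semibricks}, any set of at most three non-isomorphic composition factors is independent. Since $\dim R\le2$, there are at most two of them in all.

If $Z$ is simple, the hypothesis on $z$ forces some $x_k$ to be a multiple of $z$. Then $X_k\cong Z$, since $Z$ has no self-extensions, and we are done. Otherwise $Z$ has a simple quotient $S$ and a simple submodule $S'$. As $Z$ is a brick, these are the two distinct composition factors, and $\Hom(S,Z)=\Hom(Z,S')=0$.

If $\Hom(X_1\oplus X_2,Z)=0$, then $\Hom(X_k,S')=0$, so Lemma~\ref{Slope} gives $\omega(x_k,z)>0$ for $k=1,2$. If $\Hom(Z,X_1\oplus X_2)=0$, then $\Hom(S,X_k)=0$, so Lemma~\ref{Slope} gives $\omega(z,x_k)>0$ for $k=1,2$. Since $z$ is a nonzero nonnegative combination of $x_1$ and $x_2$, either conclusion contradicts $\omega(z,z)=0$.
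\end{proof}

\end{document}
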